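\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\Ab{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\GG{{\mathbf G}}
\def\OO{{\mathcal O}}
\def\NN{{\mathcal N}}
\def\BB{{\mathcal B}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\Div{{\rm Div}}
\def\dv{{\rm div}}
\def\Pic{{\rm Pic}}
\def\Nm{{\rm Nm}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\Gal{{\rm Gal}}
\def\ord{{\rm ord}}

\title[Orthogonal to principal ideles]{Orthogonal to principal ideles over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


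\begin{document}

\begin{abstract}
For a curve over any finitely generated field, we prove that principal ideles, together with the kernel of the global tame symbol pairing, have finite index in their orthogonal. The index becomes one after a finite extension of the ground field, but it is not one in general: we compute it for elliptic curves with complex multiplication by a maximal order.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically irreducible curve over a field $k$ and let $K=k(X)$. The Weil reciprocity law says that the subgroup $K^*$ of the group of ideles $\Ab_X^*$ is isotropic for the global tame symbol pairing
$$
(\cdot,\cdot)_X\;:\;\Ab_X^*\times\Ab_X^*\longrightarrow k^*\,.
$$
A converse to this law would be the equality $K^{*\,\bot}=K^*\cdot U$, where $U$ is the kernel of the pairing. Its failure is measured by the group
$$
Q=K^{*\,\bot}/(K^*\cdot U)\,.
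$$

The orthogonal to $K^*$ was studied by Mu\~noz Porras, Navas Vicente, Pablos Romo, and Plaza Mart\'in~\cite{MP}, who related it to the Picard group over finite and algebraically closed fields. Gorchinskiy proved that $Q=0$ when $k$ is finite~\cite[Theor.\,14]{Gor}, and he described $Q$ when $k$ is infinite and the norm maps of all finite extensions of $k$ are surjective~\cite[Theor.\,6]{Gor}. For instance, over an algebraically closed field, $Q$ is an extension of $\Pic^0(X)$ by $\Hom\big(\Pic^0(X),k^*\big)$. No infinite finitely generated field satisfies the surjectivity assumption. For a general infinite field, \cite[Rem.\,7]{Gor} states a formula involving the groups of norms from all residue fields of $X$. These groups are not computed there, and the formula does not tell whether $Q$ is finite even when $k=\Q$.

Here we treat all infinite finitely generated fields, in any characteristic. Our main result, Theorem~\ref{theo:main}, is that \emph{the group $Q$ is finite for every curve over such a field}. If $k$ has characteristic zero and $X$ has a divisor of degree one, we obtain an embedding
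$$
Q\hookrightarrow\Hom(\Phi,k^*)\,,
$$
where $\Phi$ is the quotient of $\Pic^0(X)$ by the subgroup generated by the points whose multiples have connected Zariski closure in the Jacobian. The group $\Phi$ is finite.

We deduce the equality $K^{*\,\bot}=K^*\cdot U$ for a curve with a divisor of degree one in each of the following cases: the Jacobian has a rational point with Zariski dense multiples; the $\ell$-adic monodromy groups are as large as possible; the real locus is connected for some real embedding of $k$. In particular, \emph{every curve satisfies the equality over all sufficiently large finitely generated extensions of $k$}, see Corollaries~\ref{cor:equality} and~\ref{cor:potential}.

One might expect the equality to hold over every finitely generated field, as it does over finite fields. This is false in every characteristic. Let $X$ be an elliptic curve of rank zero over a finitely generated field $k$ of characteristic zero such that $\End_k(X)$ is the ring of integers $\OO$ of an imaginary quadratic field. We show in Theorem~\ref{theo:CM} that
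$$
Q\simeq\bigoplus_{\ell\text{ not split in }\OO}X(k)[\ell^\infty]\,.
$$
Thus $Q$ has order $8$ for the curve $y^2=x^3-x$ over $\Q(i)$, and the above embedding is then an isomorphism. The same theorem gives groups $Q$ of unbounded order in positive characteristic, and Proposition~\ref{prop:example} gives a counterexample over $\Q$. We do not determine the finite group $Q$ for every curve, see Remark~\ref{rmk:open}.

The main step is Proposition~\ref{prop:key}. It shows that an idele orthogonal to $K^*$ defines a retraction from the rational points of a semiabelian variety to $k^*$ which respects norms over all completions of $k$. We then use Kummer theory~\cite{Rib} and the Chebotarev theorem, following the method developed for the support problem by Corrales-Rodrig\'a\~nez and Schoof~\cite{CS}, Khare and Prasad~\cite{KP}, and Larsen~\cite{Lar}. The non-trivial elements of $Q$ for elliptic curves come from the deficient points of Jacquinot and Ribet~\cite{JR}, in the form of the Ribet sections studied by Bertrand and Edixhoven~\cite{BE}.

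\section{Division points and completions}\label{sec:prelim}

In this section, $k$ is an infinite finitely generated field of characteristic $p\geqslant 0$, with separable closure $k^s$ and Galois group $\Gamma$. The letter $\ell$ denotes a prime different from $p$. The cyclotomic character $\varepsilon\colon\Gamma\to\Z_\ell^*$ has infinite image.

By a \emph{model} of $k$, we mean a subring $R$ with fraction field $k$ which is \'etale over a polynomial ring $R_0[t_1,\ldots,t_r]$, where $R_0=\Z$ or $R_0=\FF_p[t_0]$. Any finite subset of $k$ lies in a model. The groups $R^*$ and $\Pic(R)$ are finitely generated~\cite[Ch.\,2, \S\,7]{Lang}. In particular, $k^*$ is the product of a finite group and a free abelian group. By a \emph{completion} of $k$, we mean a local field $F$ that contains $k$ as a dense subfield. It is \emph{integral over $R$} if it is non-archimedean and $R\subset\OO_F$.

\begin{lemma}\label{lem:places}
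Let $R$ be a model of $k$.
\begin{itemize}
\item[(i)]
For any finite Galois extension $k\subset k'$ and any $\sigma\in\Gal(k'/k)$, there are a completion $F$ integral over $R$ and a $k$-embedding $k'\subset F^s$ such that $k'\cap F$ is the fixed field of $\sigma$.
\item[(ii)]
For any $c\in k^*$ and any prime $\pp\subset R$ of height one, there is a completion $F$ integral over $R$ such that $\nu_F(c)=\ord_\pp(c)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mm\subset R$ be a maximal ideal and let $\mm\cap R_0=(\pi)$. Let $O$ be the unramified extension of the $\pi$-adic completion of $R_0$ with residue field $R/\mm$, and let $\tau_i\in O$ lift $t_i\bmod\mm$. Then $\widehat R_\mm=O[[t_1-\tau_1,\ldots,t_r-\tau_r]]$, so the substitution $t_i=\tau_i+\pi b_i$ with $b_i\in O$ defines a homomorphism $R\to O$. Its image is dense, since it contains $\pi$ and surjects onto the residue field. As $O$ is uncountable, we can prescribe the residues of the $b_i$ and still make the elements $\tau_i+\pi b_i$ algebraically independent over $R_0$. Then the homomorphism is injective and gives a completion.

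(i) Enlarge $R$ so that its normalization in $k'$ is \'etale over $R$. By the Chebotarev theorem for schemes~\cite[Theor.\,7]{Ser65}, \cite[App.\,B]{Pin}, we can choose $\mm$ whose Frobenius class contains $\sigma$.

(ii) Choose $\mm\supset\pp$ such that $R/\pp$ is regular at $\mm$ and no other component of the divisor of $c$ passes through $\mm$. Then $c$ is the product of a unit of $R_\mm$ and $h^{\ord_\pp(c)}$, where $h\in\mm\smallsetminus\mm^2$. The linear part of $h$ in the variables $\pi$, $t_i-\tau_i$ is non-zero, so the residues of the $b_i$ can be chosen so that $\nu_F(h)=1$.
\end{proof}

Let $A$ be an abelian variety over $k$, with Tate module $T_\ell A$ and $V_\ell A=T_\ell A\otimes\Q$. The group $A(k)$ is finitely generated~\cite[Ch.\,6]{Lang}. By theorems of Faltings, Zarhin, and Mori, the representation $V_\ell A$ is semisimple and its endomorphism algebra is $\End_k(A)\otimes\Q_\ell$, see~\cite[Ch.\,VI]{FW}, \cite[Ch.\,XII]{MB}.

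Call a point $P\in A(k)$ \emph{connected} if the Zariski closure of $\Z\cdot P$ is connected, and \emph{dense} if this closure is $A$. Both properties are invariant under field extensions. For every $P$, there is $n>0$ such that $nP$ is connected. By Poincar\'e reducibility, $P$ is dense if and only if the map $\End_k(A)\to A(k)$, $\alpha\mapsto\alpha P$, is injective.

\begin{lemma}\label{lem:dense}
A subgroup of $A(k)$ that contains a dense point is generated by dense points. Over some finite extension of $k$, the variety $A$ has a dense point.
\end{lemma}
\begin{proof}
Let $P$ be dense and let $M\in A(k)$. The linear map $\alpha\mapsto\alpha M+j\alpha P$ from $\End_k(A)\otimes\Q$ to $A(k)\otimes\Q$ is injective for $j\gg0$, because one of its maximal minors is a non-zero polynomial in $j$. So $M+jP$ is dense, which proves the first statement. For the second, we may assume that $A_{\bar k}=\prod A_i^{n_i}$ with $A_i$ simple and pairwise non-isogenous. Each group $A_i(\bar k)$ has infinite rank~\cite[Theor.\,10.1]{FJ}, so it contains $n_i$ points linearly independent over $\End(A_i)$. Together they form a dense point.
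\end{proof}

The next lemma is a form of Serre's vanishing criterion~\cite{Ser71}. For a finite-dimensional continuous representation $W$ of $\Gamma$ over $\Q_\ell$, denote its kernel by $\Gamma_W$.

\begin{lemma}\label{lem:weights}
Let $V$ and $W\ne 0$ be such representations with $\Gamma_W\subset\Gamma_V$. Suppose that some $\sigma_0\in\Gamma$ has no common eigenvalue on $V$ and on $\End(W)$. Then any continuous cocycle $b\colon\Gamma\to V$ that vanishes on $\Gamma_W$ is a coboundary.
\end{lemma}
\begin{proof}
Since $\sigma_0-1$ is invertible on $V$, we may assume that $b(\sigma_0)=0$. Then $b(\sigma_0\sigma\sigma_0^{-1})=\sigma_0b(\sigma)$. The cocycle defines a homomorphism of $\ell$-adic Lie groups $\Gamma/\Gamma_W\to V\rtimes{\rm GL}(V)$. The $V$-component of its differential is a $\sigma_0$-equivariant map from a subspace of $\End(W)$ to $V$, so it is zero. Hence $b$ vanishes on an open subgroup, and therefore is a coboundary.
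\end{proof}

We will use the following observation several times:
\begin{itemize}
\item[($\dagger$)]
if $c$ is a root of unity and $\sigma\in\Gamma$ with $\varepsilon(\sigma)\ne1$ fixes an $\ell^j$-th root of $c$ for every $j$, then the order of $c$ is prime to $\ell$.
\end{itemize}
Indeed, otherwise $\sigma$ would fix all roots of unity of $\ell$-power order.

\begin{prop}\label{prop:Kummer}
Let $A\ne0$, $V=V_\ell A$, and $P\in A(k)$. Let $P_j\in A(k^s)$ be points with $P_0=P$ and $\ell P_{j+1}=P_j$.
\begin{itemize}
\item[(i)]
If $\Gamma_V$ fixes all $P_j$, then $P$ is a torsion point.
\item[(ii)]
Let $P$ be dense and let $c\in k^*$. Suppose that each $\sigma\in\Gamma$ that fixes all $P_j$ also fixes an $\ell^j$-th root of $c$ for every $j$. Then $c$ is a root of unity of order prime to $\ell$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\sigma_0$ be a Frobenius element at a closed point of a model over which $A$ has good reduction and $\ell$ is invertible, and let $q$ be the order of the residue field. The eigenvalues of $\sigma_0$ on $V$ and on $\Q_\ell(1)$ have complex absolute values $q^{1/2}$ and $q$, respectively. By Lemma~\ref{lem:weights} with $W=V$, the second of the maps
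\begin{equation}\label{eq:Kummer}
A(k)\otimes\Q_\ell\longrightarrow H^1(\Gamma,V)\longrightarrow\Hom(\Gamma_V,V)
\end{equation}
is injective. The first one is injective as $A(k)$ is finitely generated. This proves~(i).

(ii) Let $a\colon\Gamma\to T_\ell A$ be the cocycle $\sigma\mapsto(\sigma P_j-P_j)_j$ and let $W$ be the corresponding extension of $\Q_\ell$ by $V$. The group $\Gamma_W$ fixes all $P_j$ and, by the Weil pairing, all $\ell$-power roots of unity. So the Kummer cocycle $\Gamma\to\Z_\ell(1)$ of $c$ vanishes on $\Gamma_W$. The eigenvalues of $\sigma_0$ on $\End(W)$ have absolute values $1$ and $q^{\pm1/2}$. By Lemma~\ref{lem:weights}, the class of $c$ in $H^1\big(\Gamma,\Q_\ell(1)\big)$ is zero. Thus a power of $c$ is an $\ell^j$-th power in $k$ for all $j$, and $c$ is a root of unity.

The span of $a(\Gamma_V)$ is a subrepresentation of $V$. If it were proper, it would be killed by a non-zero $\alpha\in\End_k(A)\otimes\Q_\ell$. The injectivity of~\eqref{eq:Kummer} would give $\alpha P=0$ in $A(k)\otimes\Q_\ell$, which is impossible for a dense point. Hence $a(\Gamma_V)$ is open in $T_\ell A$. Choose $\sigma$ with $\varepsilon(\sigma)\ne1$ in the open neighborhood of the identity where $a(\sigma)\in a(\Gamma_V)$. Choose $\tau\in\Gamma_V$ with $a(\tau)=-a(\sigma)$. Then $\tau\sigma$ fixes all $P_j$ and $\varepsilon(\tau\sigma)\ne1$, so ($\dagger$) applies.
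\end{proof}

\section{Tame symbol pairing and norms}\label{sec:tame}

In this section, $k$ is any infinite field. Denote by $J$ the Jacobian of $X$ and by $\Pic^0(X)\subset J(k)$ the group of classes of divisors of degree zero. For a closed point $x\in X$, put
$$
d_x=[k(x):k]\,,\qquad N_x=\Nm_{k(x)/k}\big(k(x)^*\big)\subset k^*\,,
$$
and let $d$ be the greatest common divisor of all $d_x$. If $d=1$, then $\Pic^0(X)=J(k)$. As in~\cite{Gor}, the pairing is
$$
(f,g)_X=\prod_{x\in X}\Nm_{k(x)/k}\Big(\big((-1)^{\nu_x(f_x)\nu_x(g_x)}f_x^{-\nu_x(g_x)}g_x^{\nu_x(f_x)}\big)(x)\Big)\,.
$$
Its kernel $U$ consists of all $f\in\prod_x\widehat\OO_{X,x}^*$ such that $\Nm_{k(x)/k}f_x(x)=1$ for every $x$, see~\cite[Lem.\,5]{Gor}.

Let $f$ be an idele with divisor $D$. Denote by $\Div_D(X)$ the group of divisors disjoint from the support $|D|$ and define a homomorphism
$$
\chi_f\;:\;\Div_D(X)\longrightarrow k^*\,,\qquad x\longmapsto\Nm_{k(x)/k}f_x(x)\in N_x\,.
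$$
For a rational function $g$ invertible along $|D|$, put $g(D)=\prod_x\Nm_{k(x)/k}g(x)^{\nu_x(f_x)}$. Then $(f,g)_X=g(D)\,\chi_f(\dv\,g)^{-1}$. So for $f\in K^{*\,\bot}$, we have
\begin{equation}\label{eq:recip}
\chi_f(\dv\,g)=g(D)\,.
\end{equation}
Taking constant functions $g$, we see that $\deg D=0$. We get a homomorphism $Q\to\Pic^0(X)$, $f\mapsto[D]$. Denote its kernel by $Q^1$.

The elements of $Q^1$ are represented by ideles with $D=0$, uniquely up to $k^*\cdot U$. Therefore $f\mapsto\chi_f$ induces an isomorphism
\begin{equation}\label{eq:Q1}
Q^1\simeq\NN/\{c^{\deg}\mid c\in k^*\}\,,\qquad\NN=\big\{\chi\in\Hom\big(\Pic(X),k^*\big)\mid\chi(x)\in N_x\text{ for all }x\big\}\,.
\end{equation}
Let $Q^2\subset Q^1$ consist of the classes of those $\chi$ that are trivial on $\Pic^0(X)$, that is, have the form $c^{\deg/d}$. We obtain a filtration $Q\supset Q^1\supset Q^2$, as in~\cite{Gor}, with embeddings
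$$
Q/Q^1\subset\Pic^0(X)\,,\qquad Q^1/Q^2\subset\Hom\big(\Pic^0(X),k^*\big)\,,\qquad Q^2\subset k^*/(k^*)^d\,.
$$

Fix $f\in K^{*\,\bot}$ and put $L=[D]$. By the Bertini theorem, after multiplying $f$ by a principal idele, we may assume that $|D|$ is \'etale over $k$. If $L=0$, we take $D=0$. For a field $F\supset k$, let $G(F)$ be the quotient of $F^*\times\Div_D(X_F)$ by the relations
$$
(1,\dv\,g)=\big(g(D),0\big)\,,\qquad g\in F(X)^*\text{ invertible along }|D|\,.
$$
We write this group multiplicatively. It fits into an exact sequence
$$
1\longrightarrow F^*\longrightarrow G(F)\longrightarrow\Pic(X_F)\longrightarrow0\,,
$$
and $G(F)=F^*\times\Pic(X_F)$ if $D=0$. For an extension $F\subset l$, the map $G(F)\to G(l)$ is injective. If the extension is finite, the norm and the direct image of divisors define a map $\Nm\colon G(l)\to G(F)$. If it is finite Galois and $X_F$ has a divisor of degree one, then $G(l)^{\Gal(l/F)}=G(F)$, since the same holds for the Picard groups.

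When $X_F$ has a divisor of degree one, the preimage of $\Pic^0(X_F)$ in $G(F)$ is the group of $F$-points of a semiabelian variety $\GG$ over $k$. This is the push-out of the generalized Jacobian with modulus $|D|$ along the character $g\mapsto g(D)$ of its torus. It is well known that the class of the extension
$$
1\longrightarrow\Gm\longrightarrow\GG\longrightarrow J\longrightarrow0
$$
in $\Ext^1(J,\Gm)\simeq J(k)$ is $L$ up to sign, cf.~\cite{Gor05} and the proof of~\cite[Theor.\,6]{Gor}.

By~\eqref{eq:recip}, there is a well-defined homomorphism on the subgroup $F^*G(k)\subset G(F)$,
$$
\rho\;:\;F^*G(k)\longrightarrow F^*\,,\qquad(a,Z)\longmapsto a\,\chi_f(Z)\,,\qquad a\in F^*,\ Z\in\Div_D(X)\,.
$$
It is the identity on $F^*$ and is compatible with extensions of $F$.

\begin{prop}\label{prop:key}
Let $F$ be a local field that contains $k$ as a dense subfield and let $F\subset l$ be a finite separable extension. If $w\in G(l)$ and $\Nm(w)\in F^*G(k)$, then $\rho\big(\Nm(w)\big)\in\Nm_{l/F}(l^*)$.
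\end{prop}
\begin{proof}
Multiplying $w$ by $z\in G(k)$ multiplies $\rho\big(\Nm(w)\big)$ by the norm $\rho(z)^{[l:F]}$. So we may assume that the image $M\in\Pic(X_l)$ of $w$ is very ample. The Weil restriction of the linear system $|M|$ is a rational variety over $F$. Over $F^s$, it is the product of the conjugate linear systems. The tuples of reduced divisors that are disjoint from each other and from $|D|$ form a dense open subset in it, which has an $F$-point. Thus $w=(a,Z)$, where $Z$ is an effective divisor on $X_l$ that maps isomorphically onto its direct image $Z'\subset X_F$, and $Z'$ is \'etale over $F$.

By assumption, $Z'=Z_0+\dv\,g$ with $Z_0\in\Div_D(X)$ and $g\in H^0\big(X,\OO_X(Z_0)\big)\otimes_kF$. Hence
$$
\rho\big(\Nm(w)\big)=\Nm_{l/F}(a)\,g(D)\,\chi_f(Z_0)\,.
$$
Choose $g_1\in H^0\big(X,\OO_X(Z_0)\big)$ close to $g$ and put $Z_1=Z_0+\dv\,g_1$. Then $Z_1$ is an effective divisor on $X$ disjoint from $|D|$. The $F$-schemes $(Z_1)_F$ and $Z'$ are isomorphic, because a finite \'etale morphism has isomorphic fibers over nearby $F$-points. Also, $g_1(D)/g(D)$ lies in the open subgroup $\Nm_{l/F}(l^*)$.

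By~\eqref{eq:recip}, we have $g_1(D)\,\chi_f(Z_0)=\chi_f(Z_1)$. This element is the norm of a unit in the $k$-algebra $\OO(Z_1)$. So it is a norm from the $F$-algebra $\OO(Z_1)\otimes_kF\simeq\OO(Z)$. The latter is an $l$-algebra, whence $\chi_f(Z_1)\in\Nm_{l/F}(l^*)$.
\end{proof}

\begin{cor}\label{cor:local}
Suppose in addition that $F$ is non-archimedean, with residue field $\kappa$, and that $X_F$ has good reduction.
\begin{itemize}
\item[(i)]
If $n$ is invertible in $k$, $w\in G(F)$, and $w^n\in F^*G(k)$, then $\rho(w^n)\in(F^*)^n$.
\item[(ii)]
If $F$ has a totally ramified cyclic extension of degree $n$, then the reduction of $L$ belongs to $nJ(\kappa)$.
\item[(iii)]
If $D=0$ and $\chi_f=c^{\deg/d}$, then $d$ divides $\nu_F(c)$.
\end{itemize}
\end{cor}
\begin{proof}
Note that $X_F$ has a divisor of degree one, since its reduction has one and closed points lift by Hensel's lemma.

(i) For a cyclic extension $F\subset l$ of degree $m\mid n$, we have $w^n=\Nm(w^{n/m})$. Hence $\rho(w^n)\in\Nm_{l/F}(l^*)$. By local class field theory, the intersection of these norm groups is $(F^*)^n$.

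(ii) Let $l$ be such an extension, with Galois group $C$. The exact sequence $1\to l^*\to\GG(l)\to J(l)\to0$ gives a connecting map $\widehat H^{-1}\big(C,J(l)\big)\to\widehat H^0(C,l^*)$. It sends the class of a point of norm zero to the class of $\Nm(w)\in F^*$, where $w$ is a lift of this point. Since $\rho$ is the identity on $F^*$, this map is zero by Proposition~\ref{prop:key}. By periodicity, the connecting map $H^1\big(C,J(l)\big)\to H^2(C,l^*)$ is zero as well.

This means that $L$ is orthogonal to the kernel of $H^1(F,J)\to H^1(l,J)$ under the Tate pairing $J(F)\times H^1(F,J)\to{\rm Br}(F)$. This pairing identifies the compact group $J(F)$ with the dual of $H^1(F,J)$, see~\cite[I.3.4, III.7.8]{Mil}, and the norm is adjoint to the restriction. Hence $L$ is a norm from $J(l)$. As $C$ acts trivially on the residue field, the reduction of a norm lies in $nJ(\kappa)$.

(iii) Let $l$ be the unramified extension of degree $d$. The norm $J(l)\to J(F)$ is surjective by Lang's theorem, see~\cite[\S\,4]{Maz}. Let $M\in\Pic(X)$ have degree $d$ and $M_1\in\Pic(X_F)$ have degree one. Both $M-dM_1$ and $dM_1$ are norms from $\Pic(X_l)$, so $M$ is a norm too. By Proposition~\ref{prop:key}, the element $c=\chi_f(M)$ is a norm from $l$.
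\end{proof}

\section{The case of a finitely generated ground field}

From now on, $k$ is infinite and finitely generated. We keep the notation of Sections~\ref{sec:prelim} and~\ref{sec:tame}, in particular the objects $L$, $G$, $\GG$, $\rho$ attached to an idele $f\in K^{*\,\bot}$. We only use models of $k$ over which $X$ has good reduction.

\begin{lemma}\label{lem:Galois}
Let $\sigma\in\Gamma$ and let $n$ be invertible in $k$.
\begin{itemize}
\item[(i)]
If $\sigma$ fixes $w\in G(k^s)$ and $w^n\in(k^s)^*G(k)$, then $\sigma$ fixes an $n$-th root of $\rho(w^n)$.
\item[(ii)]
If $\sigma$ acts trivially on $J[n]$, then $\sigma$ fixes every $L'\in J(k^s)$ with $nL'=L$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $w^n=az$ with $a\in(k^s)^*$ and $z\in G(k)$. Let $k'$ be a finite Galois extension of $k$ over which $w$, $a$, and all $n$-th roots of $\rho(w^n)$ are defined. Take $F$ as in Lemma~\ref{lem:places}(i). The group $\Gal(k'F/F)$ is generated by $\sigma$, so $w\in G(F)$ and $a\in F^*$. By Corollary~\ref{cor:local}(i), an $n$-th root of $\rho(w^n)$ lies in $k'\cap F$.

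(ii) We may assume that $J\ne0$. Then $\sigma$ fixes $\mu_n$ by the Weil pairing. Let $k'$ contain $\mu_n$ and the fields of definition of all points $L'$. Take $F$ as in Lemma~\ref{lem:places}(i) for a model in which $n$ is invertible. Since $\mu_n\subset F$, an $n$-th root of a uniformizer generates a totally ramified cyclic extension of degree $n$. By Corollary~\ref{cor:local}(ii) and Hensel's lemma, $L\in nJ(F)$. So $\sigma$ fixes one of the points $L'$, and hence all of them.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $A\subset\GG$ be an abelian subvariety and let $z\in A(k^s)$ be a dense point of $A$ whose image in $J$ belongs to $\Pic^0(X)$. Then $\rho(z)=1$.
\end{lemma}
\begin{proof}
Note that $z\in(k^s)^*G(k)$. We may assume that $A\ne0$. Let $k_1\subset k^s$ be a finite extension of $k$ over which $z$ is defined, so that $\rho(z)\in k_1^*$. Choose a compatible system of $\ell^j$-th roots of $z$ in $A(k^s)$. By Lemma~\ref{lem:Galois}(i), Proposition~\ref{prop:Kummer}(ii) applies over $k_1$ with $c=\rho(z)$. So $\rho(z)$ is a root of unity whose order is prime to every $\ell\ne p$, that is, $\rho(z)=1$.
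\end{proof}

Let $\Phi$ be the quotient of $\Pic^0(X)$ by the subgroup generated by the connected points in $\Pic^0(X)$. It is a finitely generated torsion group, so it is finite.

\begin{theo}\label{theo:main}
For any curve $X$ over an infinite finitely generated field $k$, the group $Q=K^{*\,\bot}/(K^*\cdot U)$ is finite. More precisely, the following holds.
\begin{itemize}
\item[(i)]
The group $Q/Q^1$ is a finite subgroup of $\Pic^0(X)$, of order prime to $p$ if $p>0$. It is trivial in each of the following cases:
\begin{itemize}
\item[(a)] $p=0$;
\item[(b)] for every $\ell\ne p$, some element of $\Gamma$ acts on $T_\ell J$ as a homothety of infinite order;
\item[(c)] $\Pic^0(X)$ contains a dense point of $J$.
\end{itemize}
\item[(ii)]
The group $Q^1/Q^2$ is a subgroup of $\Hom(\Phi,k^*)$.
\item[(iii)]
The group $Q^2$ is a finite subgroup of $k^*/(k^*)^d$.
\end{itemize}
\end{theo}
\begin{proof}
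(i) We may assume that $J\ne0$. By Lemma~\ref{lem:Galois}(ii) and Proposition~\ref{prop:Kummer}(i), the point $L$ is torsion. Since $J(k)$ is finitely generated, $Q/Q^1$ is finite.

Suppose that $p>0$. Choose a model over which the non-zero multiples of $L$ do not meet the zero section, and a completion $F$ integral over it. Then $L$ and its reduction have the same order. By local class field theory, $F$ has totally ramified cyclic extensions of degree $p^j$ for all $j$. By Corollary~\ref{cor:local}(ii), the reduction of $L$ lies in $\bigcap_jp^jJ(\kappa)$. So the order of $L$ is prime to $p$.

In case~(b), some $\sigma\in\Gamma$ acts on $T_\ell J$ as $1+\ell^ju$ with $j\geqslant1$ and $u\in\Z_\ell^*$. Let $\ell^jL'=L$. By Lemma~\ref{lem:Galois}(ii), $\sigma$ fixes the torsion point $L'$, so the $\ell$-primary component of $L'$ is killed by $\ell^j$. Hence the $\ell$-primary component of $L$ is zero for every $\ell\ne p$, and $L=0$.

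Case~(a) is contained in case~(b). Over a number field, this is a theorem of Bogomolov~\cite{Bog}. In general, the image of $\Gamma$ contains the Galois image of a specialization of $J$ to a number field.

In case~(c), let $m$ be the order of $L$. Multiplication by $m$ on $J$ lifts to a homomorphism $J\to\GG$. Its image $J'$ is an abelian subvariety, and $J'\to J$ is an \'etale isogeny with kernel $J'\cap\Gm$. Let $z\in J'(k^s)$ lift a dense point from $\Pic^0(X)$ and let $\zeta$ lie in this kernel. Both $z$ and $\zeta z$ are dense in $J'$. By Lemma~\ref{lem:abelian}, we get $\zeta=\rho(\zeta z)/\rho(z)=1$. Thus $J'\simeq J$, the extension $\GG$ splits, and $L=0$.

(ii) Let $D=0$, so that $\GG=\Gm\times J$. Let $P\in\Pic^0(X)$ be connected and let $A$ be the closure of $\Z\cdot P$. Lemma~\ref{lem:abelian}, applied to $\{1\}\times A$, gives $\chi_f(P)=1$.

(iii) Fix a model $R$ and let $c^{\deg/d}\in\NN$. By Lemma~\ref{lem:places}(ii) and Corollary~\ref{cor:local}(iii), the divisor of $c$ on ${\rm Spec}\,R$ is divisible by $d$. The classes in $k^*/(k^*)^d$ with this property form an extension of $\Pic(R)[d]$ by $R^*/(R^*)^d$, which is finite.
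\end{proof}

Torsion points are controlled by the next lemma. We identify $V_\ell J$ with the group of sequences $v=(v_j)_{j\geqslant0}$ of points in $J[\ell^\infty]$ such that $\ell v_{j+1}=v_j$, and we say that $v$ lifts $v_0$.

\begin{lemma}\label{lem:torsion}
Suppose that $P\in\Pic^0(X)$ has a lift $v\in V_\ell J$ fixed by an element $\sigma\in\Gamma$ with $\varepsilon(\sigma)\ne1$. Then $\chi(P)=1$ for all $\chi\in\NN$.
\end{lemma}
\begin{proof}
Write $\chi=\chi_f$ with $D=0$ and apply Lemma~\ref{lem:Galois}(i) to $w=(1,v_j)$, $n=\ell^j$. Since $\chi(P)$ is a root of unity of $\ell$-power order, it is trivial by~($\dagger$).
\end{proof}

\begin{cor}\label{cor:equality}
Suppose that $d=1$ and that one of the following conditions holds:
\begin{itemize}
\item[(i)]
$J(k)$ contains a dense point, for instance, $J$ is simple and has positive rank;
\item[(ii)]
the image of $\Gamma$ is open in ${\rm GSp}(V_\ell J)$ for every $\ell\ne p$;
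\item[(iii)]
there is an embedding $k\subset\R$ for which $X(\R)$ is connected.
\end{itemize}
Then $K^{*\,\bot}=K^*\cdot U$.
\end{cor}
\begin{proof}
In all cases, $Q=Q^1$ and $Q^2=0$ by Theorem~\ref{theo:main}. It remains to show that any $\chi\in\NN$ is trivial on $J(k)$.

(i) We have $\Phi=0$ by Lemma~\ref{lem:dense}.

(ii) The variety $J$ is simple, so by~(i) we may assume that $J(k)$ is finite. If $p>0$, then $\chi$ is trivial on the $p$-primary part. Let $P$ have $\ell$-power order and let $v$ lift $P$. Decompose $V_\ell J$ into two Lagrangian subspaces, the first of which contains $v$. For $u\ne1$ close to $1$, some $\sigma\in\Gamma$ acts as $1$ on the first subspace and as $u$ on the second. Then $\varepsilon(\sigma)=u$ and Lemma~\ref{lem:torsion} applies.

(iii) By Theorem~\ref{theo:main}(ii), $\chi$ takes values $\pm1$ on $J(k)$. Since $X(\R)$ is non-empty and connected, $J(\R)$ is connected~\cite[\S\,3]{GH}. So every real point of $J$ is a norm from $J(\C)$. By Proposition~\ref{prop:key} with $F=\R$ and $l=\C$, the values of $\chi$ on $J(k)$ are positive.
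\end{proof}

By Serre's theorem~\cite{Ser72}, condition~(ii) holds for every elliptic curve over a number field without complex multiplication over $\bar k$. Combining condition~(i) with Lemma~\ref{lem:dense}, we obtain the following.

\begin{cor}\label{cor:potential}
For any $X$, there is a finite extension $k\subset k_0$ such that the equality $K^{*\,\bot}=K^*\cdot U$ holds for the curve $X_{k'}$ over every finitely generated field $k'\supset k_0$.
\end{cor}

\section{The case of genus one}

Let $E$ be an elliptic curve over $k$ and let $\mathcal P$ be the Poincar\'e biextension of $E\times E$ by $\Gm$. Given $\alpha\in\End_k(E)$ with dual $\bar\alpha$, consider the biextension $\BB(x,y)=\mathcal P(x,\alpha y)$. For $P\in E(k)$, the extensions $\BB(-,P)$ and $\BB(P,-)$ of $E$ by $\Gm$ have classes $\alpha P$ and $\bar\alpha P$, respectively.

Suppose that $\alpha P=\bar\alpha P$. Since $\Hom(E,\Gm)=0$, there is a unique isomorphism of extensions
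$$
\tau\;:\;\BB(-,P)\stackrel{\sim}\longrightarrow\BB(P,-)\,,
$$
and it is defined over $k$. Over the point $P$, it is an automorphism of the $\Gm$-torsor $\BB(P,P)$, that is, multiplication by some $r_\alpha(P)\in k^*$. This is the value at $P$ of the Ribet section attached to $\alpha$. Part~(i) of the next proposition is a variant of~\cite[Prop.\,3.3]{BE}. Denote by $\langle\cdot,\cdot\rangle$ the Weil pairing on $V_\ell E$.

\begin{prop}\label{prop:Ribet}
Let $P\in E(k)$ have $\ell$-power order and let $\alpha P=\bar\alpha P$.
\begin{itemize}
\item[(i)]
If $v\in V_\ell E$ lifts $P$, then $r_\alpha(P)$ is the image of $\pm\langle v,\alpha v\rangle$ in $\Q_\ell(1)/\Z_\ell(1)=\mu_{\ell^\infty}$.
\item[(ii)]
If $k\subset l$ is a finite extension and $P\in\Nm_{l/k}E(l)$, then $r_\alpha(P)\in\Nm_{l/k}(l^*)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $x,y\in V_\ell E$. If $\ell^jx_0=0$, then multiplication by $\ell^j$ on $E$ lifts uniquely to a homomorphism $E\to\BB(x_0,-)$. Its value $\theta_1(x,y)\in\BB(x_0,y_0)$ at $y_j$ does not depend on $j$. Define $\theta_2(x,y)\in\BB(x_0,y_0)$ in the same way, exchanging the roles of the two variables. By uniqueness of the lifts, $\theta_1$ and $\theta_2$ are multiplicative in each variable, and $\tau\big(\theta_2(y,v)\big)=\theta_1(v,y)$. Hence $e=\theta_1/\theta_2$ is a bimultiplicative function with values in $\bar k^*$, and $r_\alpha(P)=e(v,v)$.

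For $x,y\in T_\ell E$, the element $\theta_2(\ell^{-j}x,y)$ is the unit of the group $\BB(x_j,-)$. So $e(\ell^{-j}x,y)$ is the value at $y_j$ of the lift of $\ell^j$ to this group. Up to a sign convention, this is the definition of the Weil pairing of $x_j$ and $\alpha y_j$. By bimultiplicativity, $e(x,y)$ is the image of $\pm\langle x,\alpha y\rangle$ for all $x,y\in V_\ell E$.

(ii) First let $l$ be separable. Then $P=\sum_iM_i$, where $i$ runs over the $k$-embeddings of $l$ into $k^s$ and $M_i$ are the conjugates of a point $M\in E(l)$. Any $\Gm$-torsor over $l\otimes_kl$ is trivial, so there are elements $\beta_{ij}\in\BB(M_i,M_j)(k^s)$ with $\sigma(\beta_{ij})=\beta_{\sigma i,\sigma j}$ for all $\sigma\in\Gamma$. The two group laws of $\BB$ give elements
$$
\beta'_i=\prod_j\beta_{ij}\in\BB(M_i,P)\,,\qquad\beta''_j=\prod_i\beta_{ij}\in\BB(P,M_j)\,.
$$
Write $\tau(\beta'_i)=u_i\beta''_i$. By equivariance, the $u_i$ are the conjugates of an element $u\in l^*$. Since $\tau$ is a homomorphism, we get
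$$
\tau\Big(\prod_i\beta'_i\Big)=\Nm_{l/k}(u)\prod_j\beta''_j\,.
$$
The two products are equal in $\BB(P,P)$ by the compatibility of the group laws. So $r_\alpha(P)=\Nm_{l/k}(u)$.

In general, apply this to the separable closure $l_0$ of $k$ in $l$. We find that $r_\alpha(P)^{[l:l_0]}$ is a norm from $l$. This is enough, as $r_\alpha(P)$ has $\ell$-power order by~(i).
\end{proof}

\begin{theo}\label{theo:CM}
Let $X=E$ be an elliptic curve over an infinite finitely generated field~$k$.
\begin{itemize}
\item[(i)]
Suppose that $p=0$ and $\End_k(E)$ is the ring of integers $\OO$ of an imaginary quadratic field. If $E(k)$ is infinite, then $Q=0$. If $E(k)$ is finite, then
$$
Q\simeq\bigoplus_{\ell\text{ not split in }\OO}\Hom\big(E(k)[\ell^\infty],k^*\big)\,,
$$
and each summand is non-canonically isomorphic to $E(k)[\ell^\infty]$.
\item[(ii)]
Suppose that $k=\FF_q(t)$, where $q=s^2$ with $s$ a positive integer, and $E$ comes from a curve over $\FF_q$ whose Frobenius endomorphism is multiplication by $s$. Then
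$$
Q\simeq\Hom\big(E(k),k^*\big)\simeq\big(\Z/(s-1)\big)^2\,.
$$
\end{itemize}
\end{theo}
\begin{proof}
By Corollary~\ref{cor:equality}(i), we may assume that $E(k)$ is finite. In case~(ii), we have $E(k)=E(\FF_q)=E[s-1]$. In both cases $Q=Q^1$, by Theorem~\ref{theo:main}(i). For a closed point $x$, let $P_x\in E(k)$ be the class of $x-d_x\cdot0$. It is the norm of the tautological point in $E\big(k(x)\big)$. By~\eqref{eq:Q1}, $Q$ is the group of characters $\chi\colon E(k)\to k^*$ such that $\chi(P_x)\in N_x$ for all $x$. We compute its primary components.

Consider the following condition on $\ell$:
\begin{itemize}
\item[($*$)]
for any $P\in E(k)$ of order $\ell^a>1$, there is $\alpha\in\End_k(E)$ such that $\alpha P=\bar\alpha P$ and $r_\alpha(P)$ has order $\ell^a$.
\end{itemize}
It implies that all characters of $E(k)[\ell^\infty]$ take values in $k^*$. It also implies that every such character $\chi$ belongs to $Q$. Indeed, the $\ell$-primary component $P$ of $P_x$ is a multiple of $P_x$, so it is a norm from $E\big(k(x)\big)$. If $P$ has order $\ell^a$, then $\chi(P)\in\mu_{\ell^a}$, and $\mu_{\ell^a}\subset N_x$ by Proposition~\ref{prop:Ribet}(ii).

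(i) Suppose that $\ell$ does not split. Then $\OO_\ell=\OO\otimes\Z_\ell$ is a discrete valuation ring and $T_\ell E=\OO_\ell\cdot e$ for some $e$. Write $\OO=\Z[\omega]$. Since $e$, $\omega e$ is a basis, $\langle e,\omega e\rangle$ generates $\Z_\ell(1)$. Let $v=\xi e$ lift a point $P$ of order $\ell^a>1$. We have
$$
\langle v,\omega v\rangle=\xi\bar\xi\,\langle e,\omega e\rangle\,.
$$
If $\ell$ is inert, then $\ord_\ell(\xi\bar\xi)=-2a$. Take $\alpha=\ell^a\omega$, so that $\alpha P=\bar\alpha P=0$. If $\ell$ is ramified, let $-j$ be the valuation of $\xi$. Then $a=\lceil j/2\rceil$ and $\ord_\ell(\xi\bar\xi)=-j$. Take $\alpha=\ell^{j-a}\omega$. Since $\omega-\bar\omega$ generates the different, $\alpha-\bar\alpha$ has valuation at least $2(j-a)+1\geqslant j$, so $\alpha P=\bar\alpha P$. In both cases, $r_\alpha(P)$ has order $\ell^a$ by Proposition~\ref{prop:Ribet}(i). Thus ($*$) holds.

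Suppose that $\ell$ splits. The decomposition $\OO_\ell=\Z_\ell\times\Z_\ell$ induces decompositions of $V_\ell E$ and of $E(k)[\ell^\infty]$. The image of $\Gamma$ is open in $\OO_\ell^*$ by the theory of complex multiplication~\cite[\S\,4.5]{Ser72}; note that $E$ descends to a number field after a finite extension of $k$. A point in the first summand has a lift fixed by an element that acts as $(1,u)$ with $u\ne1$, and this element has cyclotomic character $u$. By Lemma~\ref{lem:torsion}, any $\chi\in Q$ is trivial on the first summand, and similarly on the second.

(ii) By Tate's theorem, $\End_k(E)\otimes\Z_\ell=\End(T_\ell E)$. A point $P$ of order $\ell^a>1$ has a lift $\ell^{-a}e$ with $e\in T_\ell E$ primitive. Choose $\omega\in\End_k(E)$ such that $\langle e,\omega e\rangle$ generates $\Z_\ell(1)$ and put $\alpha=\ell^a\omega$. Proposition~\ref{prop:Ribet}(i) shows that ($*$) holds for all $\ell\ne p$.
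\end{proof}

The curves in Theorem~\ref{theo:CM}(ii) exist for every square $q$, see~\cite[Theor.\,4.1]{Wat}. Classical examples for Theorem~\ref{theo:CM}(i) are the curve $y^2=x^3-x$ over $\Q(i)$ and the Fermat cubic over $\Q(\sqrt{-3})$. Their groups of rational points are $\Z/2\times\Z/4$ and $(\Z/3)^2$, and the primes $2$ and $3$, respectively, are ramified. So the orders of $Q$ are $8$ and $9$.

Finally, we show that the assumption $d=1$ cannot be removed from Corollary~\ref{cor:equality}(ii).

\begin{prop}\label{prop:example}
Let $X$ be the curve of genus one over $\Q$ given by
$$
y^2=u^2+w^2\,,\qquad u=t^2+2t-1\,,\quad w=t^2+4t-1\,.
$$
Then $J$ has no complex multiplication, $d=2$, and $Q^2\ne0$.
\end{prop}
\begin{proof}
The right hand side is $2t^4+12t^3+16t^2-12t+2$. By the classical formula for the Jacobian of a quartic, $J$ is given by $y^2=z^3+16z^2-160z+320$. The substitution $(z,y)\mapsto(4z+4,8y)$ turns this into
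$$
y^2=z(z^2+7z+1)\,.
$$
The $j$-invariant $2^8\cdot46^3/45$ is not an integer, and $(0,0)$ is the only rational point of order two. Modulo $3$, the quartic is $-(t^2+1)^2$. So $X(\Q_3)=\varnothing$ and $d=2$.

Put $\varphi=y+u$. From $(y+u)(y-u)=w^2$, we get $\dv\,\varphi=2(x_1-x_2)$, where $x_1=\{w=0,\ y=-u\}$ and $x_2=\{t=\infty\}$ are closed points with residue fields $\Q(\sqrt5)$ and $\Q(\sqrt2)$. As $x_1$ is not a fiber of $t$, the class of $x_1-x_2$ is non-zero, so it is $(0,0)$. By Weil reciprocity, evaluation of $\varphi$ on divisors defines a homomorphism $\psi\colon\Pic(X)\to\Q^*/(\Q^*)^2$.

On $\Pic^0(X)$, this is the descent map $(z,y)\mapsto z$ attached to $(0,0)$, see~\cite{Sch}. Its image lies in $\{\pm1\}$, and it can contain $-1$ only if $-a^4+7a^2b^2-b^4$ is a square for some coprime integers $a$, $b$, see~\cite[X.4.9]{Sil}. The latter is impossible, since this form is $-(a^2+b^2)^2$ modulo $3$. On the fiber $t=0$, the value of $\psi$ is the norm of $\sqrt2-1$, which is $-1$. Therefore $\psi=(-1)^{\deg/2}$.

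Let $x\ne x_1,x_2$ be a closed point with $d_x/2$ odd. Then $-1=\Nm\big(\varphi(x)\big)c^2$ for some $c\in\Q^*$. Raising this to the power $d_x/2$ gives $-1=\Nm\big(\varphi(x)^{d_x/2}c\big)\in N_x$. Also, $-1$ is a norm from $\Q(\sqrt5)$ and from $\Q(\sqrt2)$. Thus $(-1)^{\deg/2}\in\NN$. Its class in $Q^2$ is non-trivial, since $-1$ is not a square.
\end{proof}

\begin{remark}\label{rmk:open}
Outside the cases covered by Corollary~\ref{cor:equality} and Theorem~\ref{theo:CM}, Theorem~\ref{theo:main} gives only an upper bound for $Q$. The split primes in Theorem~\ref{theo:CM}(i) show that the inclusion $Q^1/Q^2\subset\Hom(\Phi,k^*)$ need not be an equality. We do not know its image in general, nor whether $Q/Q^1$ can be non-trivial in positive characteristic.
\end{remark}

\end{document}
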